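# A short proof that the Wick rotation of a pseudo-Riemannian spectral triple is a spectral triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dungen, Paschke and Rennie proved that the Wick rotation of a pseudo-Riemannian spectral triple is a spectral triple. We derive their theorem from one algebraic identity. Multiplied on the right, it gives self-adjointness. Multiplied on the left, it gives local compactness of the resolvent. No commutator theorem or pseudodifferential calculus is used, and only one of the infinitely many commutator bounds in the original hypothesis is needed. An appendix, not used in the proof, shows that the domain convention implicit in the theorem cannot be relaxed.

## 1. The theorem

Let $D$ be a closed, densely defined operator on a Hilbert space $\mathcal H$. Inner products are linear in the second variable. Put $\alpha=(1+i)/2$ and define, on their natural domains,

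$$
D_E=\alpha D+\bar\alpha D^*,\qquad
\langle D\rangle^2=\tfrac12(DD^*+D^*D),\qquad
R=\tfrac i2(D^2-D^{*2}).
$$

Let $\mathcal A$ be a $*$-algebra represented by bounded operators on $\mathcal H$. Following [1, Definition 4.4], we call $(\mathcal A,\mathcal H,D)$ a *pseudo-Riemannian spectral triple* if the following conditions hold.

**(1)** The space $\mathcal E=\operatorname{dom}D^*D\cap\operatorname{dom}DD^*$ is dense, and $\langle D\rangle^2$ is essentially self-adjoint on it.

Write $N\ge1$ for the closure of $1+\langle D\rangle^2$, and put $\mathcal H_\infty=\bigcap_k\operatorname{dom}N^k$. This space is dense, and $N$ maps it bijectively onto itself.

**(2a)** $R$ maps $\mathcal H_\infty$ into itself, and $[\langle D\rangle^2,R]\in\mathrm{OP}^2(\langle D\rangle)$.

**(2b)** $aRN^{-1}$ extends to a compact operator for every $a\in\mathcal A$.

**(3)** Every $a\in\mathcal A$ preserves $\operatorname{dom}D$ and $\operatorname{dom}D^*$, and $[D,a]$ and $[D^*,a]$ are bounded.

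**(4)** $aN^{-1/2}$ is compact for every $a\in\mathcal A$.

By definition, the $\mathrm{OP}^2$ condition says that $N^{-1}[N,R]$ and all its iterated commutators with $N^{1/2}$ are bounded.

The *Wick rotation* of $D$ is the closure $T$ of the symmetric operator $D_E$.

**Domain convention.** As in [1], the square of the Wick rotation is understood to be defined on smooth vectors:

$$
\mathcal H_\infty\subset\operatorname{dom}T^2. \tag{D}
$$

This is automatic if (2a) is read literally, with $\frac12(DD^*+D^*D)$ acting on $\mathcal H_\infty$, because all four products of $D$ and $D^*$ are then defined there. One could instead read (2a) as referring only to the closure of $\langle D\rangle^2$. On that reading, (D) is used tacitly in [1, Corollary 4.8], and the appendix shows that the conclusion fails whenever (D) fails. So the convention loses no valid case of the theorem on either reading.

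**Theorem** ([1, Theorem 5.1]). *If $(\mathcal A,\mathcal H,D)$ is a pseudo-Riemannian spectral triple, then $(\mathcal A,\mathcal H,T)$ is a spectral triple. That is:*

1. *$T$ is self-adjoint;*
2. *$a(1+T^2)^{-1/2}$ is compact for every $a\in\mathcal A$;*
3. *every $a\in\mathcal A$ preserves $\operatorname{dom}T$, and $[T,a]$ is bounded.*

## 2. Previous work and what is new

The only earlier proof I know is the original one [1]. It has five stages.

1. It proves $R\in\mathrm{OP}^2$, using the Connes–Moscovici characterisation of regular operators [1, Lemma 4.5].
2. It applies Nelson's commutator theorem [2, Theorem X.36] to make $\langle D\rangle^2+R$ essentially self-adjoint.
3. It passes from $D_E^2$ to $D_E$ by a quoted lemma [1, Lemma 4.2].
4. It proves that $a(1+T^2)^{-1}$ is compact by two resolvent identities.
5. It reaches the power $-1/2$ by the integral formula for fractional powers.

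Van den Dungen and Rennie [3] and van den Dungen [4] later proved Wick rotation theorems for indefinite Kasparov modules. Those results have different hypotheses, including self-adjointness of $\operatorname{Re}D$ and $\operatorname{Im}D$. They rest on theorems of Kaad–Lesch and Lesch–Mesland about sums of self-adjoint operators. De Groot [5] notes in 2026 that the two frameworks are not known to be equivalent.

The proof below eliminates stages 1, 2 and 5. Self-adjointness comes directly from the strict positivity of the real part of one explicit bounded operator. The identity that produces this operator also gives compactness. Apart from functional calculus, we use only two general facts:

- A closed symmetric operator $T$ is self-adjoint if $T\pm i\mu$ have dense range for some $\mu>0$.
- A bounded operator $X$ is compact if $XX^*$ is compact.

The proof also shows that **the $\mathrm{OP}^2$ condition in (2a) can be replaced by boundedness of the single operator $N^{-1}[N,R]$.**

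Testing a deficiency vector against its image under the inverse of a comparison operator is a classical idea. It appears in the Faris–Lavine proof of the commutator theorem [6], and real-part conditions of the kind used here appear in work of Kato and Okazawa on accretive operators [7]. The point here is to compare with $N^2$ and use the positivity of $T^2$, so that the assumed commutator bound applies directly. Step 2 below is a shortened form of the compactness computation in [1]. No result of these papers is used.

## 3. Proof

### Unpacking the definitions

**(a) The operator $S=TN^{-1}$ is everywhere defined and bounded.** Indeed, $T$ is closed, $\mathcal E$ is a core for $N$, and for $e\in\mathcal E$,

$$
\|Te\|^2\le\|De\|^2+\|D^*e\|^2=2\langle e,(N-1)e\rangle\le2\|Ne\|^2 .
$$

Since $T$ is symmetric, $S^*=N^{-1}T$ on $\operatorname{dom}T$.

**(b) On $\mathcal H_\infty$ we have $T^2=N-1+R$.** For $v\in\mathcal H_\infty$ and $e$ in the dense space $\mathcal E$, expand using $|\alpha|^2=\frac12$ and $\alpha^2=\frac i2$:

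$$
\langle e,T^2v\rangle=\langle Te,Tv\rangle
=\tfrac12\langle De,Dv\rangle+\tfrac12\langle D^*e,D^*v\rangle+\langle e,Rv\rangle
=\langle e,(N-1+R)v\rangle .
$$

**(c) The operator $C=[N,R]N^{-1}$ extends boundedly from $\mathcal H_\infty$.** Both $N$ and $R$ are symmetric on $\mathcal H_\infty$, so $C$ agrees there with the adjoint of the bounded operator $-N^{-1}[N,R]$.

### The identity

Fix $\mu>0$ with $\mu^2>\|C\|$, and let $P=T^2+\mu^2$, acting on $\mathcal H_\infty$. By (b) and (c), $NP=(P+C)N$. Equivalently,

$$
\boxed{\,PN^{-1}=N^{-1}(P+C)\quad\text{on }\mathcal H_\infty.\,}\tag{$*$}
$$

### Step 1: self-adjointness

Multiply $(*)$ on the right by $N^{-1}$. By (a), this shows that $PN^{-2}$ agrees on $\mathcal H_\infty$ with the bounded operator

$$
Q=S^*S+N^{-1}(\mu^2+C)N^{-1}.
$$

Suppose $u$ is orthogonal to $P\mathcal H_\infty=Q\mathcal H_\infty$. Then $u\perp Qu$ by continuity, so

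$$
0=\operatorname{Re}\langle u,Qu\rangle\ge(\mu^2-\|C\|)\,\|N^{-1}u\|^2 .
$$

Hence $u=0$, and $P\mathcal H_\infty$ is dense. Since $P=(T\pm i\mu)(T\mp i\mu)$ on $\mathcal H_\infty$, both $T+i\mu$ and $T-i\mu$ have dense range. Thus $T$ is self-adjoint.

### Step 2: compactness

Multiply $(*)$ on the left by $a\in\mathcal A$, and substitute $P=N+R+\mu^2-1$ on the left-hand side. This gives, on $\mathcal H_\infty$,

$$
a=aN^{-1}P+K,\qquad\text{where } K=aN^{-1}(C+1-\mu^2)-aRN^{-1}.
$$

The operators $aN^{-1}$ and $K$ are compact by (4) and (2b). The equality

$$
a(T^2+\mu^2)^{-1}=aN^{-1}+K(T^2+\mu^2)^{-1}
$$

holds on the dense space $P\mathcal H_\infty$, hence everywhere. So $a(T^2+\mu^2)^{-1}$ is compact. Because $(T^2+\mu^2)(1+T^2)^{-1}$ is bounded, $a(1+T^2)^{-1}a^*$ is compact too. This operator is $XX^*$ for $X=a(1+T^2)^{-1/2}$, so $X$ is compact.

### Step 3: commutators

By (3), $a$ preserves the core $\operatorname{dom}D\cap\operatorname{dom}D^*$ of $T$. On this core, $[T,a]=\alpha[D,a]+\bar\alpha[D^*,a]$ is bounded. Since $T$ is closed, $a$ preserves $\operatorname{dom}T$ and the same bound holds there. ∎

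In the even case, the grading anticommutes with $D$, hence with $D^*$ and $T$. The resulting spectral triple is then even as well.

## Appendix. The domain convention cannot be relaxed

Nothing here is needed for the proof above. Throughout the appendix we read (2a) in the weaker sense, with $\langle D\rangle^2$ replaced by its closure, and we do not assume (D).

**Proposition A.** *If (1) and (2a) hold and $T$ is self-adjoint, then (D) holds.*

*Proof.* Let $v\in\mathcal H_\infty$, and choose $e_n\in\mathcal E$ with $Ne_n\to Nv$. The inequality in (a) and closedness give $De_n\to Dv$ and $D^*e_n\to D^*v$. So for $w\in\operatorname{dom}D\cap\operatorname{dom}D^*$,

$$
\tfrac12\langle Dw,Dv\rangle+\tfrac12\langle D^*w,D^*v\rangle
=\lim_n\langle w,(N-1)e_n\rangle=\langle w,(N-1)v\rangle .
$$

Expanding as in (b) gives $\langle Tw,Tv\rangle=\langle w,(N-1+R)v\rangle$. Hence $Tv\in\operatorname{dom}T^*=\operatorname{dom}T$. ∎

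**Proposition B.** *There is a triple satisfying (1)–(4) in the weaker sense for which $D_E$ has no self-adjoint extension.*

Take $\mathcal H=L^2(0,\infty)$, with Sobolev spaces $H^k$ and $H^1_0$. Put

$$
V=\Big\{v\in\bigcap_kH^k: v(0)=0\Big\},\qquad \ell(v)=v''(0)-v'(0).
$$

**Lemma.** *There is a self-adjoint unitary $B$ on $\mathcal H$ such that $Bv\in H^1$ and $(Bv)(0)=\ell(v)$ for all $v\in V$.*

*Proof.* We construct two orthonormal families and let $B$ exchange them.

Choose a smooth real function $\theta$, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$, with $\int\theta^2=\int\theta$. To obtain one, add a suitable multiple of a bump in $(2,4)$ to a monotone cutoff, using the intermediate value theorem.

Put $r_j=4^{-j}$ and $\theta_j(x)=\theta(x/r_j^6)$. Then $\langle\theta_j,\theta_k\rangle=r_k^6\int\theta$ for $j\le k$. Define $\kappa>0$ by $\kappa^2=(1-4^{-6})\int\theta$. The functions

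$$
f_j=\frac{\theta_j-\theta_{j+1}}{\kappa r_j^3}\in C_c^\infty(0,\infty)
$$

are orthonormal, and each is constant on every interval $(r_k,2r_k)$. Scaling gives $\|f_j\|_{H^1}=O(r_j^{-6})$. For $v\in V$ we have $v(x)=O(x)$, so $\langle f_j,v\rangle=O(r_j^9)$.

Fix a seven-dimensional space of real functions in $C_c^\infty(1,2)$ on which the six moments $\int x^k\eta$, $0\le k\le5$, are linearly independent. For all sufficiently large $j$, say $j\ge J$, it contains an $L^2$-unit vector $\eta_j$ with moments

$$
\big(0,\,-\kappa r_j^{3/2},\,2\kappa r_j^{1/2},\,0,\,0,\,0\big).
$$

Indeed, the solution of least norm tends to zero, and we may add to it any multiple of a nonzero function whose six moments vanish.

Put $g_j(x)=r_j^{-1/2}\eta_j(x/r_j)$. These unit vectors have mean zero and are supported in the disjoint intervals $(r_j,2r_j)$. So the whole family $\{f_j,g_j:j\ge J\}$ is orthonormal. Also $\|g_j\|_{H^1}=O(r_j^{-1})$. For $v\in V$, Taylor's formula gives

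$$
c_j:=\langle g_j-f_j,v\rangle=\kappa r_j^3\ell(v)+O(r_j^{13/2}).
$$

Let $B$ exchange $f_j$ and $g_j$ for each $j\ge J$, and fix the orthogonal complement of this family. Since $\sum_{j\ge J}\kappa r_j^3f_j=\theta_J$ in $L^2$,

$$
Bv=v+\sum_{j\ge J}c_j(f_j-g_j)
=v+\ell(v)\theta_J+\sum_{j\ge J}\Big[\big(c_j-\kappa r_j^3\ell(v)\big)f_j-c_jg_j\Big].
$$

The terms of the last series lie in $H_0^1$ and have $H^1$-norm $O(r_j^{1/2})$. The series therefore converges in $H^1_0$, which proves the lemma. ∎

*Proof of Proposition B.* Let $\partial=d/dx$, and define $D=\alpha(\partial+B)$ on $H_0^1$. This operator is closed, and $D^*=\bar\alpha(-\partial+B)$ on $H^1$. Thus $D_E=i\partial$ on $H_0^1$. Its deficiency indices are unequal, so it has no self-adjoint extension.

For $v\in V$, the lemma shows that $Dv$ and $D^*v$ lie in $H^1$, with

$$
(Dv)(0)=\alpha v''(0),\qquad (D^*v)(0)=\bar\alpha\big(v''(0)-2v'(0)\big).
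$$

*Condition (1).* If $v\in V$ and $v''(0)=2v'(0)$, then $v\in\mathcal E$, and $B^2=1$ gives $\langle D\rangle^2v=\frac12(v-v'')$. These $v$ form the kernel of a functional on $V$ that is discontinuous in the $H^2$-norm. They are therefore dense in $H^2\cap H_0^1$, so they form a core for the Dirichlet Laplacian. Hence the symmetric operator $\langle D\rangle^2$ is essentially self-adjoint, and $N=\frac12(3-\partial^2)$ on $H^2\cap H^1_0$.

*Condition (2a).* Every $v\in\mathcal H_\infty$ lies in $V$ and satisfies $v''(0)=0$. So $v\in\operatorname{dom}D^2\cap\operatorname{dom}D^{*2}$, and

$$
Rv=-\tfrac12(v''+v)=(N-2)v .
$$

Thus $R$ preserves $\mathcal H_\infty$ and $[N,R]=0$.

*Conditions (2b), (3), (4).* Let $\mathcal A$ be the span of the operators $\langle g,\cdot\rangle f$ with $f,g\in C_c^\infty(0,\infty)$. These have finite rank and $RN^{-1}$ is bounded, which gives (2b) and (4). Condition (3) holds because $f,g\in\operatorname{dom}D\cap\operatorname{dom}D^*$. ∎

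## References

[1] K. van den Dungen, M. Paschke, A. Rennie, *Pseudo-Riemannian spectral triples and the harmonic oscillator*, J. Geom. Phys. 73 (2013), 37–55. arXiv:1207.2112.

[2] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness*, Academic Press, 1975.

[3] K. van den Dungen, A. Rennie, *Indefinite Kasparov modules and pseudo-Riemannian manifolds*, Ann. Henri Poincaré 17 (2016). arXiv:1503.06916.

[4] K. van den Dungen, *Addendum to: Indefinite Kasparov modules and pseudo-Riemannian manifolds*, Ann. Henri Poincaré 20 (2019). arXiv:1807.11856.

[5] J. de Groot, *Pseudo-Riemannian spectral triples for $\mathrm{SU}(1,1)$*, preprint, 2026. arXiv:2601.22171.

[6] W. G. Faris, R. B. Lavine, *Commutators and self-adjointness of Hamiltonian operators*, Comm. Math. Phys. 35 (1974), 39–48.

[7] N. Okazawa, *Singular perturbations of $m$-accretive operators*, J. Math. Soc. Japan 32 (1980), 19–44.
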